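# Interrupt Timed Games: Optimal Control and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interrupt Timed Automata (ITA), due to Bérard, Haddad and Sassolas, describe tasks that preempt one another on a single processor. We solve the optimal reachability problem for two-player weighted games on this model.

The value problem for weighted games on timed automata is undecidable from two clocks on. We prove that on ITA the value function is piecewise affine and computable, for any number of clocks, weights of any sign, and no condition on cycles. With polynomial guards, updates and weights, it is semialgebraic and computable. Both results follow from a definability theorem for fixed point equations that holds in every o-minimal structure on the reals.

We then show that the value problem is TOWER-complete. Hardness holds already when the weight of a play is its duration, a problem that is EXPTIME-complete for timed automata. Finally, we extend the computation to random transitions whose probabilities depend on the clocks.

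## 1 Introduction

### 1.1 Context

A model of preemptive execution needs clocks that can be stopped. Adding such clocks to timed automata [1] makes reachability undecidable [22]. Bérard, Haddad and Sassolas [5] recovered decidability by arranging the clocks in interrupt levels. Each level has one clock, which runs while the system is at that level. Guards and updates may depend linearly on the suspended clocks of lower levels. The model was later extended with auxiliary clocks and parameters [6], and with polynomial constraints [7, 8].

These works rely mainly on finite time-abstract quotients. A quotient of this kind does not retain quantities accumulated across levels, such as response time or energy. In [5], response times are handled by a separate argument, for a fragment of TCTL without nested modalities. That argument shortens a single run, so it does not apply when a controller plays against an environment.

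The usual framework for such control problems is that of weighted timed games [2, 11]. One player must reach a target at minimal cost and the other opposes her. On timed automata, the following is known.

- If the cost is the elapsed time, the problem is decidable [3] and EXPTIME-complete [23].
- For general weights, the value problem is undecidable with three clocks [12] and even with two [21].
- With one clock it is decidable. This was proved for non-negative weights by Bouyer, Larsen, Markey and Rasmussen [13]. After partial results [15], Monmege, Parreaux and Reynier [24] settled the case of arbitrary weights.
- With more clocks, decidability is known under divergence conditions on the weights of cycles [11, 16, 21].

Weighted games are also solvable on o-minimal hybrid systems [10], where every discrete step erases the continuous state.

### 1.2 Contributions

**Computing the value.** We prove that the value function of a weighted game on an ITA is computable (Theorem 1). The number of clocks and the signs of the weights are arbitrary, and clocks need not be bounded. Guards, updates and weights may be polynomial. The decidability result of [24] is the linear case with one level, although our method gives a weaker complexity bound in that case. We know of no earlier class with arbitrarily many clocks that is decidable without a restriction on the weights, on the cycles, or on the information kept by discrete steps.

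**Method.** The main step concerns a single level (Section 3). The lower clocks are parameters, and the higher levels are summarized by a monotone nonexpansive map. We show that the value changes its form a bounded number of times along the active clock, *uniformly in the parameters*. The level is then summarized by a map of the same kind, so that levels can be eliminated one at a time (Section 4).

The idea of comparing a game with a version in which time cannot elapse comes from the one-clock algorithms [13, 15]. The use of definable nonexpansive operators follows Bolte, Gaubert and Vigeral [9], who study games with finitely many states.

**Complexity.** The procedure costs a fixed number of exponentials per level, and no elementary algorithm exists. The value problem is TOWER-complete, even when the cost is the elapsed time (Theorem 2 and Section 5). In comparison, reachability in ITA is in NEXPTIME [5].

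**Extensions.** Section 6 treats clock-dependent probabilities. It also shows that allowing several clocks on one level makes the value problem undecidable.

## 2 Interrupt timed games

### 2.1 Notations

We write $\overline{\mathbb R}=\mathbb R\cup\{-\infty,+\infty\}$, with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Vectors and functions are ordered componentwise. For a real $c$, the expression $y+c$ means that $c$ is added to each component of $y$.

A map $F$ between spaces of $\overline{\mathbb R}$-valued vectors or functions is *subtopical* if it is monotone and
$$F(y+c)\le F(y)+c\qquad\text{for every real }c\ge 0 .$$
It then also satisfies $F(y-c)\ge F(y)-c$. A subtopical map from $\mathbb R^m$ to itself is 1-Lipschitz for the sup norm.

**Fixed points.** We use three facts about monotone maps on complete lattices.

- **(F1)** The greatest fixed point of $\Phi$ is the supremum of all $U$ with $U\le\Phi(U)$ (Knaster–Tarski).
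- **(F2)** The greatest solution of a system can be obtained by computing the greatest solution for some unknowns as a function of the others, and substituting it into the remaining equations [4]. The same holds for least solutions.
- **(F3)** If $\Phi(z,U)$ is subtopical in the pair $(z,U)$, then the greatest fixed point $W(z)$ of $\Phi(z,\cdot)$ is subtopical in $z$.

For (F3), monotonicity follows from (F1). Moreover $U=W(z+c)-c$ satisfies $U=\Phi(z+c,U+c)-c\le\Phi(z,U)$, so $U\le W(z)$.

**Definability.** We fix an o-minimal expansion $\mathcal M$ of $(\mathbb R,<,+,0,1)$. This means that every subset of $\mathbb R$ described by a first-order formula with real parameters is a finite union of points and intervals. *Definable* means described by a formula without parameters. Elements of $\overline{\mathbb R}$ are coded by pairs of reals.

Infima and suprema of definable families are definable. By (F1), so is the greatest fixed point of a definable family of monotone maps on $\overline{\mathbb R}^m$. We need two standard results [18, Chapter 3].

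- **Monotonicity.** Let $f:\mathbb R\to\mathbb R$ belong to a definable family. One can remove finitely many points from $\mathbb R$ so that, on each remaining interval, $f$ is continuous and is either constant or strictly monotone.
- **Uniform finiteness.** In a definable family of finite subsets of $\mathbb R$, the cardinalities are bounded.

The *linear structure* is $(\mathbb R,<,+,0,1)$. Its definable functions are piecewise affine, with finitely many pieces and rational coefficients. The *polynomial structure* also has multiplication, and its definable functions are semialgebraic. Both structures admit quantifier elimination in elementary time [17, 20].

Finally, let $\mathrm{tower}(0)=1$ and $\mathrm{tower}(h+1)=2^{\mathrm{tower}(h)}$. The class TOWER consists of the problems decidable in time $\mathrm{tower}(f(n))$ for some elementary $f$. Completeness refers to elementary reductions [25].

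### 2.2 The model

**Definition 1.** An *interrupt timed game* over $\mathcal M$ with $n$ levels consists of:

- a finite set of states $Q=Q_{\rm Min}\uplus Q_{\rm Max}\uplus Q_F$, where $Q_F$ contains the final states;
- for each state $q$, a level $\lambda(q)\in\{1,\dots,n\}$, a policy (*lazy*, *urgent* or *delayed*), and a definable function $R_q:\mathbb R^{\lambda(q)}\to\mathbb R$;
- a finite set of transitions.

A transition $e$ from a non-final state $q$ of level $k$ to a state $q'$ of level $k'$ has a definable guard $\varphi_e\subseteq\mathbb R^k$, a definable weight $w_e:\mathbb R^k\to\mathbb R$, and an update $u_e:\mathbb R^k\to\mathbb R^{k'}$. For $i\le\min(k,k')$, component $i$ of $u_e$ is either $x_i$ or a definable function of $x_1,\dots,x_{i-1}$. The other components are $0$.

A configuration is a pair $(q,x)$ with $x\in\mathbb R^{k}$ and $k=\lambda(q)$. We write $x\oplus d=(x_1,\dots,x_{k-1},x_k+d)$. A *move* consists of a delay $d\ge0$ and a transition $e$ from $q$ such that $x\oplus d\in\varphi_e$. We require $d=0$ if $q$ is urgent and $d>0$ if $q$ is delayed. The move leads to $(q',u_e(x\oplus d))$ and has weight
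$$R_q(x\oplus d)-R_q(x)+w_e(x\oplus d).$$
A non-final configuration with no move is a *deadlock*.

The owner of the current state chooses the move, knowing the whole history. If a final state is reached, the payoff is the sum of the weights. Otherwise it is $+\infty$, as usual in weighted timed games. The *value* $\mathrm{Val}(q,x)$ is the infimum over strategies of Min of the supremum over strategies of Max of the payoff.

**Definition 2.** A game is *linear* if its guards are conjunctions of rational affine constraints, its updates and transition weights are rational affine, and $R_q(x)=r_qx_{\lambda(q)}$ for a rate $r_q\in\mathbb Q$. It is *polynomial* if rational polynomials are allowed in all these places. A *time game* is a linear game with all $r_q=1$ and all $w_e=0$.

The automata underlying linear games are the ITA of [5], and polynomial games cover the automata of [7]. The *value problem* asks whether $\mathrm{Val}(q_0,\mathbf 0)\le c$, for a given game, state $q_0$ and rational $c$.

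**Example.** Max waits for some time $x_1>0$ at level 1, at rate 0. Min may then run, as many times as she likes, a level 2 routine of rate $-1$ that ends when $x_2=x_1$. The value is $-\infty$. If Min must finish within a fixed number of moves, the value is at least $0$. So the values of the finite-horizon games need not converge to the value.

Our main results are the following.

**Theorem 1.** *The value function of an interrupt timed game over $\mathcal M$ is definable in $\mathcal M$. It is piecewise affine with rational coefficients for linear games, and semialgebraic for polynomial games. In both cases it is computable.*

**Theorem 2.** *The value problem is TOWER-complete for time games, for linear games and for polynomial games. It is elementary for each fixed number of levels.*

### 2.3 The value as a fixed point

For a function $V$ from configurations to $\overline{\mathbb R}$, define $\mathcal B(V)(s)$ as follows. It is $0$ if $s$ is final and $+\infty$ if $s$ is a deadlock. Otherwise it is the infimum (if Min owns $s$) or the supremum (if Max does) of $\omega+V(s')$ over all moves from $s$, where $\omega$ is the weight of the move and $s'$ its target. The next lemma is proved for one clock in [24].

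**Lemma 1.** *The game is determined, and $\mathrm{Val}$ is the greatest fixed point of $\mathcal B$.*

*Proof.* Let $V$ be the greatest fixed point. Consider a configuration $s$ that has a move, and a real $c>\mathcal B(\mathrm{Val})(s)$. The inequality $\mathrm{Val}(s')<c-\omega$ holds for some move if Min owns $s$, and for all moves otherwise. After such a move Min can guarantee $c-\omega$, so $\mathrm{Val}(s)\le c$. Hence $\mathrm{Val}\le\mathcal B(\mathrm{Val})$, and $\mathrm{Val}\le V$ by (F1).

Conversely, let $c<V(s)$ be real. Consider the property that the accumulated weight plus $V$ at the current configuration exceeds $c$. Every move of Min preserves it, and Max can preserve it whenever he has a move. Max thus has a strategy for which all payoffs exceed $c$. ∎

## 3 Solving a single level

In this section time is reversed: $t$ stands for the negative of the active clock. Let $I=I_{\min}\uplus I_{\max}$ be a set of $m$ indices. Each $i\in I$ comes with a relation $\lhd_i\in\{<,\le\}$. Let $G(p,t,y)\in\overline{\mathbb R}^I$ be a definable function of a tuple of parameters $p$, a real $t$ and a vector $y\in\overline{\mathbb R}^I$, and assume that it is subtopical in $y$. We consider the system
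$$W_i(t)=\inf_{s\lhd_i t}G_i(p,s,W(s))\quad(i\in I_{\min}),\qquad W_i(t)=\sup_{s\lhd_i t}G_i(p,s,W(s))\quad(i\in I_{\max}).\tag{1}$$
The unknown ranges over *all* functions $W:\mathbb R\to\overline{\mathbb R}^I$.

**Theorem 3.** *The greatest solution of (1) is a definable function of $(p,t)$. In the linear and polynomial structures, a formula for it can be computed in elementary time from a formula for $G$.*

We omit $p$ from the notation. We write $\Phi$ for the operator given by the right-hand sides of (1), and $W$ for its greatest fixed point. The component $W_i$ is nonincreasing for $i\in I_{\min}$ and nondecreasing for $i\in I_{\max}$. So the one-sided limits $W_i(t^-)$ and $W_i(t^+)$ exist, and
$$G_i(s,W(s))\ge W_i(s^+)\qquad(i\in I_{\min}).\tag{2}$$

We shall cut the line into boundedly many intervals. On each of them, some components of $W$ are constant and the others solve a finite-dimensional fixed point equation.

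### 3.1 The instantaneous system

Let $S\subseteq I$, $A=I\setminus S$, $c\in\overline{\mathbb R}^S$, and let $K>0$ be real. The components in $S$ will be frozen at $c$. For $y\in\mathbb R^A$ and $i\in A$, put
$$G^c_i(t,y)=G_i(t,(c,y)),\qquad H_i(t,y)=\max\bigl(-K,\min(K,G^c_i(t,y))\bigr).$$
The map $H(t,\cdot)$ is subtopical. Let $Z(t)$ be its greatest fixed point in $[-K,K]^A$. If $y\in\mathbb R^A$ satisfies $y\le H(t,y)$, then $y\le Z(t)$, by (F1) applied to the vector $H(t,y)$.

We also need a description that does not mention $K$. Let
$$P_S(t,c)=\sup\{y\in\mathbb R^A\mid y\le G^c(t,y)\}.$$
For each $S$, the maps $H$, $Z$ and $P_S$ are definable in all their arguments, including $p$, $c$ and $K$.

**Lemma 2.**

1. *Let $y\in\mathbb R^A$ with $\mu=\max_i(y_i-Z_i(t))>0$. Then some index $i$ attaining this maximum satisfies $y_i>H_i(t,y)$.*
2. *If $Z(t)\in(-K,K)^A$, then $Z(t)=P_S(t,c)$.*

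*Proof.* We drop $t$. Let $y$ and $\mu>0$ be as in point 1, and let $B$ be the set of indices attaining the maximum. For small $\varepsilon\in(0,\mu)$, the vector $z=\max(Z,\,y-\mu+\varepsilon)$ equals $Z_i+\varepsilon$ on $B$ and $Z_i$ elsewhere.

Suppose that $\Psi$ is subtopical, $\Psi(Z)=Z$, and $y_i\le\Psi_i(y)$ for all $i\in B$. Then $\Psi(z)\ge Z$ and $\Psi(z)\ge\Psi(y)-\mu+\varepsilon$. Hence $z\le\Psi(z)$.

If point 1 fails, this applies to $\Psi=H$ and gives $z\le Z$, a contradiction.

For point 2, we have $G^c(Z)=Z$, so $Z\le P_S$. Suppose that $y\le G^c(y)$ and $y\not\le Z$. Taking $\Psi=G^c$ gives $z\le G^c(z)$. For small $\varepsilon$ we also have $z\le K$. Then $z\le H(z)$, and we reach the same contradiction. ∎

We add a new index $0$, with $Z_0=W_0=0$. An open interval $J$ is *regular* for $(p,S,c,K)$ if:

- $H$ is continuous on $J\times\mathbb R^A$ and $Z$ is continuous on $J$;
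- $Z_i-Z_j$ is monotone on $J$ for all $i,j\in A\cup\{0\}$.

**Lemma 3.** *There is an integer $L$, independent of $(p,S,c,K)$, such that removing at most $L$ points cuts $\mathbb R$ into regular intervals.*

*Proof.* Call $t$ *bad* in each of the following cases:

- $Z$ is discontinuous at $t$;
- for some $i,j$, there is no neighbourhood of $t$ on which $Z_i-Z_j$ is constant or strictly monotone;
- $H(\cdot,y)$ is discontinuous at $t$ for some $y$.

The sets of bad points form a definable family. By the monotonicity theorem, the first two cases give finitely many points. In the third case $y$ can be taken rational, since $H$ is 1-Lipschitz in $y$. This case therefore gives countably many points, hence finitely many by o-minimality. Uniform finiteness provides $L$.

Consider an open interval without bad points. There $H$ is jointly continuous, by the Lipschitz property. The sets where $Z_i-Z_j$ is locally constant, locally strictly increasing and locally strictly decreasing are open and disjoint, and they cover the interval. So one of them is the whole interval. ∎

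### 3.2 Comparison with the instantaneous system

In this subsection, $J$ is a regular interval on which $W_S=c$ and $|W_i|<K$ for all $i\in A$. We fix a linear order $\prec$ on $A\cup\{0\}$ such that
$$i\prec j\ \Longrightarrow\ Z_j-Z_i\text{ is nondecreasing on }J.$$
Such an order exists because the condition on the right is a total preorder.

Each of the next two lemmas follows the component in which $W$ is farthest from $Z$. We show that its index can only move in one direction along $\prec$.

**Lemma 4.** *One can remove at most $|A\cap I_{\min}|$ points from $J$ so that, on each remaining interval, either some $W_i$ with $i\in A$ is constant, or $W_A\ge Z$.*

*Proof.* Let $A_-=(A\cap I_{\min})\cup\{0\}$, and put $f_i(t)=Z_i(t)-W_i(t^-)$ for $i\in A_-$. Let $J_0$ be the set of points of $J$ at which $W_A$ is continuous. It is dense in $J$. For $t\in J_0$, let $\kappa(t)$ be the $\prec$-greatest index of $A_-$ that maximizes $f_i(t)$. Fix $a<b$ in $J_0$ and put $k=\kappa(a)$.

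*A barrier.* For $t\in[a,b]$, let
$$h(t)=\max\Bigl(Z_k(t)-W_k(a),\ \max_{j\in A_-,\,j\succ k}f_j(t)\Bigr).$$
This function is left-continuous, $h-Z_k$ is nondecreasing, and $h(a)=\max_{i\in A_-}f_i(a)$. For $i\in A_-$ we deduce:

- (i) if $i\succ k$, then $Z_i(t)-h(t)\le W_i(t^-)$ on $[a,b]$;
- (ii) if $i\preceq k$, then $Z_i-h$ is nonincreasing and $Z_i(a)-h(a)\le W_i(a)$.

For $i=0$, either case gives $h\ge0$.

Put $U_i(t)=\max(W_i(t),\,Z_i(t)-h(t))$ for $i\in A$ and $t\in(a,b]$, and $U_i(t)=W_i(t)$ otherwise. For $s\in(a,b]$ we have
$$H(s,U_A(s))\ge H(s,Z(s)-h(s))\ge Z(s)-h(s).$$
Consequently, for $i\in A$ and $s\in(a,b]$,
$$Z_i(s)-h(s)>-K\ \Longrightarrow\ G_i(s,U(s))\ge Z_i(s)-h(s).\tag{3}$$

*The barrier lies below $W$.* We show that $U\le\Phi(U)$. Since $\Phi(U)\ge\Phi(W)=W$, it is enough to take $i\in A$ and $t\in(a,b]$ with $\theta:=Z_i(t)-h(t)>W_i(t)$, and to prove $\Phi(U)_i(t)\ge\theta$. Note that $\theta>-K$.

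If $i\in I_{\max}$, apply (3) as $s$ increases to $t$, and use left-continuity.

If $i\in I_{\min}$, we check that $G_i(s,U(s))\ge\theta$ for all $s\le t$. For $s=t$ this is (3). For $s<t$ there are three cases.

- If $i\succ k$, then (2) and (i) give $G_i(s,U(s))\ge W_i(t^-)\ge\theta$.
- If $i\preceq k$ and $s>a$, then $Z_i(s)-h(s)\ge\theta$ by (ii), and (3) applies.
- If $i\preceq k$ and $s\le a$, then (2) and (ii) give $G_i(s,U(s))\ge W_i(a^+)=W_i(a)\ge\theta$.

By (F1), $U\le W$. In particular,
$$W_A(b)\ge Z(b)-h(b).\tag{4}$$

*Conclusion.* By (4), $f_i(b)\le h(b)$ for all $i\in A_-$. Since $W_k$ is nonincreasing, we also have $h(b)\le\max_{j\succeq k}f_j(b)$. Hence $h(b)=\max_if_i(b)$ and $\kappa(b)\succeq k$.

Suppose that $\kappa(b)=k$. Then $f_j(b)<h(b)$ for all $j\succ k$, so $f_k(b)=h(b)=Z_k(b)-W_k(a)$. This means $W_k(b)=W_k(a)$. If moreover $k=0$, then $h(b)=0$, and (4) gives $W_A(b)\ge Z(b)$.

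The map $\kappa$ is thus nondecreasing on $J_0$. After removing at most $|A_-|-1$ points, it is constant on $J'\cap J_0$ for each remaining interval $J'$. If its value is $k\ne0$, then $W_k$ is constant on $J'\cap J_0$. If its value is $0$, then $W_A\ge Z$ on $J'\cap J_0$. Both conclusions extend to $J'$, because each $W_i$ is monotone and $Z$ is continuous. ∎

**Lemma 5.** *One can remove at most $|A\cap I_{\max}|$ points from $J$ so that, on each remaining interval, either some $W_i$ with $i\in A$ is constant, or $W_A\le Z$.*

*Proof.* Let $A_+=(A\cap I_{\max})\cup\{0\}$. For $i\in A\cup\{0\}$, put
$$\overline W_i(t)=\max(W_i(t^-),W_i(t^+)),\qquad g_i=\overline W_i-Z_i,\qquad M=\max_{i\in A\cup\{0\}}g_i .$$
These functions are upper semicontinuous, and $M\ge0$.

*Claim: for each $t\in J$, there is $i\in A_+$ such that $g_i(t)=M(t)$ and $W_i$ is constant near $t$.*

If $M(t)=0$, take $i=0$. Otherwise Lemma 2 gives $i\in A$ with $g_i(t)=M(t)$ and $H_i(t,\overline W_A(t))<\overline W_i(t)$. Since $H$ is continuous and monotone, there is $\theta<\overline W_i(t)$ such that $H_i(s,W_A(s))\le\theta$ on an open interval around $t$. As $\theta<K$, we also have $G_i(s,W(s))\le\theta$ on this interval.

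If $i$ were in $I_{\min}$, then (2) at a point $s<t$ of the interval would give $\overline W_i(t)=W_i(t^-)\le\theta$. So $i\in I_{\max}$. For $s<t<s'$ in the interval, (1) yields
$$\theta<W_i(s')\le\max(W_i(s),\theta).$$
Hence $W_i(s')=W_i(s)$, which proves the claim.

*Motion of the maximum.* Let $\kappa(t)$ now be the $\prec$-least $i\in A_+$ with $g_i(t)=M(t)$. Fix $a<b$ in $J$, put $k=\kappa(a)$, and define
$$\phi=M+Z_k,\qquad\psi(t)=\max\Bigl(\overline W_k(a),\ \max_{j\in A_+,\,j\prec k}\bigl(g_j(t)+Z_k(t)\bigr)\Bigr).$$
The function $\psi$ is nondecreasing, and $\phi(a)=\overline W_k(a)\le\psi(b)$.

Suppose that $\phi(b)>\psi(b)$. By upper semicontinuity, there is a least $t\in[a,b]$ with $\phi(t)\ge\phi(b)$, and $t>a$. Let $i$ be given by the claim at $t$. Since $g_i(t)+Z_k(t)=\phi(t)>\psi(t)$, we have $i\succeq k$. So $Z_k-Z_i$ is nonincreasing. For $s<t$ close to $t$, we obtain
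$$\phi(s)\ge g_i(s)+Z_k(s)\ge g_i(t)+Z_k(t)=\phi(t).$$
This contradicts the choice of $t$. Therefore $\phi(b)\le\psi(b)$.

It follows that either some $j\prec k$ in $A_+$ attains $M(b)$, or
$$\phi(b)\le\overline W_k(a)\le\overline W_k(b)=g_k(b)+Z_k(b)\le\phi(b).$$
So $\kappa(b)\preceq k$, and $\kappa(b)=k$ implies $\overline W_k(b)=\overline W_k(a)$.

After removing at most $|A_+|-1$ points, $\kappa$ is constant on each remaining open interval. If its value is $k\ne0$, then $\overline W_k$ is constant there, and so is $W_k$. If its value is $0$, then $M=0$ and $W_A\le Z$. ∎

### 3.3 Proof of Theorem 3

Put $D=(2m+1)(L+1)(m+1)$.

*One round of cuts.* Let $J$ be any open interval on which $W_S$ has a constant value $c$, with $S\ne I$. We claim that removing finitely many points cuts $J$ into at most $D$ open intervals, each of one of the following types:

- type $i$, for some $i\in A$: the component $W_i$ is constant;
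- type $*$: the equality $W_A=P_S(\cdot,c)$ holds.

First remove at most $2m$ points, so that on each remaining interval every $W_i$ is either finite throughout or constantly infinite. An interval on which some $W_i$ with $i\in A$ is infinite has type $i$. Let $J'$ be one of the other intervals, and take $[a,b]\subseteq J'$.

By monotonicity, some $K$ satisfies $|W_i|<K$ on $[a,b]$ for all $i\in A$. Lemmas 3, 4 and 5 cut $(a,b)$ into at most $(L+1)(m+1)$ intervals. On each of them, either a component in $A$ is constant or $W_A=Z$. In the latter case the interval has type $*$, by Lemma 2.

Neither this bound nor the types depend on $K$. Let $[a,b]$ range over an increasing sequence with union $J'$. After extracting a subsequence, the list of types is fixed and each cut point converges in $\overline{\mathbb R}$. A compact interval lying strictly between two consecutive limits eventually lies between the corresponding cut points. So the limits cut $J'$ into at most $(L+1)(m+1)$ intervals, each of which has a type. This proves the claim.

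*Iteration.* Start with $J=\mathbb R$ and $S=\emptyset$. On each interval of type $i$, repeat the construction with $S\cup\{i\}$. This stops after at most $m$ rounds.

Call a function $U:\mathbb R\to\overline{\mathbb R}^I$ *simple* if removing fewer than $D^m$ points leaves intervals on each of which
$$U_S=c\quad\text{and}\quad U_{I\setminus S}=P_S(\cdot,c)$$
for some $S\subseteq I$ and $c\in\overline{\mathbb R}^S$. We have shown that $W$ is simple, for every $p$.

*A formula for $W$.* A simple function is specified by its cut points, its values at these points, and a pair $(S,c)$ for each interval. This amounts to a bounded number of reals and a finite choice. The condition $U\le\Phi(U)$ is first-order in these data and $p$. By (F1), and since $W$ is simple,
$$W_i(t)=\sup\{U_i(t)\mid U\text{ is simple and }U\le\Phi(U)\}.$$
This is a first-order definition of $W$.

*Effectiveness.* The formula can be written down once $L$ is known. In the linear or polynomial structure, eliminate quantifiers from the definition of the bad points in Lemma 3, for each $S$. For fixed parameters the set of bad points is finite. So each bad point is a root of one of the resulting polynomials that does not vanish identically in $t$. We can therefore take for $L$ the sum of their degrees. All these steps take elementary time. ∎

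## 4 Computing the value

### 4.1 Interrupt systems

**Definition 3.** An *interrupt system* has finitely many unknown functions $V_q:\mathbb R^{\lambda(q)}\to\overline{\mathbb R}$, with levels $\lambda(q)\in\{0,\dots,n\}$. Each unknown $V_q$, of level $k$, has one equation, in one of three forms.

- **(E1)** $V_q(x)=F_q\bigl(x,(V_r(x_1,\dots,x_{\lambda(r)}))_{\lambda(r)\le k}\bigr)$, where $F_q$ is definable and is subtopical in its second argument.
- **(E2)** $V_q(x)=V_r(x,g(x))$, where $\lambda(r)=k+1$ and $g:\mathbb R^k\to\mathbb R$ is definable.
- **(E3)** $V_q(x)=\operatorname{opt}_d V_r(x\oplus d)$, where $\lambda(r)=k\ge1$. Here $\operatorname{opt}$ is $\inf$ or $\sup$, taken over $d\ge0$ or over $d>0$.

**Theorem 4.** *The greatest and least solutions of an interrupt system are definable. In the linear and polynomial structures, formulas for them are obtained by $n+1$ successive transformations, each taking elementary time.*

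*Proof.* Negating all unknowns preserves the three forms and exchanges the two solutions. So we only treat the greatest one, by induction on $n$. For $n=0$ the system is finite-dimensional and (F1) applies.

Let $n\ge1$, and fix arbitrary functions for the unknowns of level less than $n$. Every equation of level $n$ has form (E1) or (E3). These equations split into independent systems, one on each line $\{p\}\times\mathbb R$ with $p\in\mathbb R^{n-1}$. On such a line, the lower unknowns occur only through the constant vector
$$z=\bigl(V_r(p_1,\dots,p_{\lambda(r)})\bigr)_{\lambda(r)<n}.$$
Let $Y$ and $W$ be the tuples of level $n$ unknowns with equations of form (E1) and (E3), respectively.

The equations for $Y$ relate values at a single point. Their greatest solution is therefore
$$Y(p,x_n)=\widehat Y(p,x_n,z,W(p,x_n)),$$
where $\widehat Y$ is definable by (F1), and subtopical in $(z,W)$ by (F3).

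Substitute this into the equations for $W$, using (F2), and put $t=-x_n$. The result is a system of the form (1) with parameters $(p,z)$. By Theorem 3, every unknown of level $n$ is then given by
$$V_r(x)=\widehat F_r(x,z)$$
with $\widehat F_r$ definable. By (F3), $\widehat F_r$ is subtopical in $z$.

In the remaining equations, unknowns of level $n$ occur only in equations (E2) of level $n-1$. Each of these becomes $V_q(p)=\widehat F_r(p,g(p),z)$, which has form (E1). We obtain an interrupt system whose levels are at most $n-1$, and we conclude by (F2) and induction. ∎

### 4.2 From games to systems

A game is *normal* if a transition between levels $k$ and $k'$ never changes a clock $x_i$ with $i<\min(k,k')$. The next lemma adapts to games the postponement of updates from [5, Section 4.2].

**Lemma 6.** *Every game has a normal game with the same values at corresponding configurations. For linear and polynomial games, it can be built in elementary time.*

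*Proof.* Define finite sets $\Theta_i$ of functions of $x_1,\dots,x_i$ by induction on $i$. The set $\Theta_i$ contains $x_i$ and all functions $C(\theta_1,\dots,\theta_{i-1})$, where $C$ is a function of lower clocks assigned to $x_i$ by some transition and $\theta_j\in\Theta_j$.

The new states are the pairs $(q,\theta)$, where $q$ has level $k$, $\theta\in\Theta_1\times\dots\times\Theta_k$ and $\theta_k=x_k$. They inherit the owner, level and policy of $q$. The configuration $((q,\theta),x)$ stands for $(q,\theta(x))$. Guards and weight functions are composed with $\theta$.

For a transition $e$ from $q$ to $q'$, put $l=\min(k,\lambda(q'))$ and $\theta'=u_e\circ\theta$. Then $\theta'_i\in\Theta_i$ for $i\le l$. The new transition assigns $\theta'_l$ to $x_l$, which is a legal update. It leads to the state
$$(q',(\theta'_1,\dots,\theta'_{l-1},x_l,\dots,x_{\lambda(q')})).$$

The recorded functions of index less than $l$ do not involve $x_l$ or any higher clock. So corresponding configurations have the same moves, with the same weights and corresponding targets. Their values are equal. In particular, $(q,x)$ has the value of $((q,\mathrm{id}),x)$. ∎

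*Proof of Theorem 1 and of the upper bounds in Theorem 2.* We may assume that the game is normal. We express $V=\mathcal B(V)$ as an interrupt system. For a final state, put $V_q=0$. For another state $q$, let $\operatorname{opt}$ be $\inf$ or $\sup$ according to its owner, and let $q_e$ denote the target of a transition $e$. Introduce the equations
$$
\begin{aligned}
X_q(x)&=R_q(x)+\operatorname{opt}\{\,w_e(x)+V_{q_e}(u_e(x))\mid e\text{ leaves }q,\ x\in\varphi_e\,\},\\
Y_q(x)&=\operatorname{opt}\{\,X_q(x\oplus d)\mid d\text{ is allowed by the policy of }q\,\},\\
V_q(x)&=\begin{cases}+\infty&\text{if }(q,x)\text{ is a deadlock,}\\ Y_q(x)-R_q(x)&\text{otherwise.}\end{cases}
\end{aligned}
$$
Deadlocks form a definable set, so the third equation has form (E1). The second has form (E3), or (E1) if $q$ is urgent.

By normality, $u_e$ keeps a prefix $x_1,\dots,x_j$ with $j\le\lambda(q)$, and its other components are functions of this prefix. A chain of equations (E2) therefore expresses $V_{q_e}(u_e(x))$ as an unknown of level $j$. The first equation then has form (E1).

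Eliminating the auxiliary unknowns gives back $V=\mathcal B(V)$. By (F2), Lemma 1 and Theorem 4, the value is definable.

For linear and polynomial games, we finish with a quantifier elimination. The whole computation consists of $n+O(1)$ steps, each bounded by a fixed elementary function of the size of its input. This gives the upper bounds. ∎

**Remark.** Since $\mathrm{Val}$ is computed exactly, one can also decide whether $\mathrm{Val}<c$. Sets defined by such comparisons are definable, so they may be used as guards in another game. Nested queries about values are therefore decidable too.

## 5 A non-elementary lower bound

We now prove the hardness part of Theorem 2. All games in this section are time games.

Sawtooth value functions with exponentially many pieces were used by Fearnley, Ibsen-Jensen and Savani [19] for one-clock games. Here a sawtooth, computed at higher levels, paces a loop at the current level. Each round of the loop applies a folding map. About $N$ rounds yield a sawtooth with about $2^N$ teeth, which can in turn pace a loop at a lower level.

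### 5.1 Modules

**Definition 4.** A *$k$-module* is a time game whose states have level at least $k$. It has an entry state and a single final state, both of level $k$. Its states of level $k$ are urgent, and no transition changes $x_1,\dots,x_k$.

A function $f:[0,1]^k\to\mathbb R\cup\{+\infty\}$ is *realizable* if some $k$-module has value $\Omega+f(x)$ at its entry for all $x\in[0,1]^k$, where the *offset* $\Omega$ is a rational constant.

Suppose that a rational affine function $\alpha$ of the current clocks is non-negative. A *pause* of length $\alpha$ is obtained by entering a lazy state one level higher, and leaving it when the new clock equals $\alpha$. Pauses of constant length allow us to increase offsets at will.

**Lemma 7.** *Rational affine functions are realizable. Realizable functions are closed under sum, minimum, maximum, and infimum or supremum over a variable in $[0,1]$. If $f$ is realizable and $\alpha$ is a rational affine map, then some realizable function agrees with $f\circ\alpha$ wherever $\alpha$ takes its value in the domain of $f$.*

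*Proof.* An affine function $\alpha$ is realized by a pause of length $\Omega+\alpha$, for $\Omega$ large enough. A sum is realized by concatenation. For a minimum or a maximum, equalize the offsets and let Min or Max choose a module.

For an infimum or a supremum over $x_{k+1}$, the appropriate player waits at level $k+1$ and leaves under the guard $x_{k+1}\le1$. The play continues in a module for $f-x_{k+1}$.

For the last assertion, substitute $\alpha$ for the arguments in all guards and updates, and renumber the remaining clocks. ∎

We shall control the values of some modules only near a given set. The next definition makes this precise.

**Definition 5.** A realizable function $f$ *represents* a function $g:E\to\mathbb R$, where $E\subseteq[0,1]^k$, if $f=g$ on $E$ and $f$ is continuous at every point of $E$.

A set $E\subseteq[0,1]^k$ is *testable* if there is a realizable $f$ such that $f\le0$ on $E$, and every point outside $E$ has a neighbourhood on which $f$ has a positive lower bound.

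**Lemma 8.** *Sets defined by non-strict rational affine inequalities are testable. Testable sets are closed under union, intersection, and existential or universal quantification over $[0,1]$. If $E$ is testable and $g:E\to\mathbb R$ is represented, then $\{x\in E\mid g(x)\le0\}$ is testable.*

*Proof.* For an inequality, use the corresponding affine function. For the four operations, use respectively minimum, maximum, infimum and supremum.

Only the infimum needs an argument. Suppose that $(x,u)\notin E$ for all $u$. By compactness, finitely many of the neighbourhoods in Definition 5 cover $\{x\}\times[0,1]$. They give a positive lower bound near $x$, uniform in $u$.

For the last assertion, take the maximum of a test for $E$ and a function representing $g$. ∎

### 5.2 Iterating a folding map

Put $N_0=8$ and $\ell_0=1$, and define
$$\delta_i=\ell_i/N_i,\qquad\ell_{i+1}=\delta_i/2,\qquad N_{i+1}=2^{N_i-2}.$$
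By induction, $N_i/2\ge\mathrm{tower}(i)$. The sawtooth of stage $i$ is $\sigma_i(t)=\operatorname{dist}(t,2\delta_i\mathbb Z)$. On $[0,\ell_i]$, it attains its maximum $\delta_i$ exactly on
$$T_i=\{(j+1)\delta_i\mid j\text{ even},\ 0\le j\le N_i-2\}.$$

The numbers $\delta_i$ have too many digits to be written in the game. They will be held in clocks $p_i$, whose values are chosen by Min and tested afterwards. We write $\bar\delta_i=(\delta_0,\dots,\delta_i)$, with $\bar\delta_{-1}$ the empty tuple.

For $y\in[0,\ell_{i+1}]$, define
$$a_0=y,\quad b_0=\ell_{i+1}-y,\qquad a_{j+1}=\min(a_j,b_j),\quad b_{j+1}=\tfrac12|a_j-b_j|.\tag{5}$$
By induction, $a_j+b_j=2^{-j}\ell_{i+1}$ and $a_j=\operatorname{dist}(y,2^{1-j}\ell_{i+1}\mathbb Z)$. In particular, $a_{N_i-2}=\sigma_{i+1}(y)$.

Let $v^j(y)=(a_j,b_j,-a_j,-b_j)$. This vector lies in $[-\delta_i/2,\delta_i/2]^4$. Recurrence (5) reads $v^{j+1}_r=\frac12\bigl(\alpha_r(v^j)+\beta_r(v^j)\bigr)$, with the following monotone maps.

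| $r$ | $\alpha_r(v)$ | $\beta_r(v)$ |
|---|---|---|
| 1 | $\min(v_1,v_2)$ | $\min(v_1,v_2)$ |
| 2 | $\max(v_1,v_2)$ | $\max(v_3,v_4)$ |
| 3 | $\max(v_3,v_4)$ | $\max(v_3,v_4)$ |
| 4 | $\min(v_1,v_2)$ | $\min(v_3,v_4)$ |

**Proposition 1.** *For every $i$, the following functions are represented, by modules that can be built in time exponential in $i$:*

1. *the functions $(\bar\delta_{i-1},t)\mapsto\pm\sigma_i(t)$, on $\{\bar\delta_{i-1}\}\times[0,\ell_i]$;*
2. *the four functions $(\bar\delta_i,y,(j+1)\delta_i)\mapsto v^j_r(y)$, on $\{\bar\delta_i\}\times[0,\ell_{i+1}]\times T_i$.*

*Proof.* Point 1 holds for $i=0$ by Lemma 7. Assume that it holds for $i$, with representing functions $f^+$ and $f^-$. We prove point 2 for $i$, and then point 1 for $i+1$. Write $\delta=\delta_i$, $N=N_i$ and $p=p_i$. We leave the arguments $p_0,\dots,p_{i-1}$ implicit. The functions
$$X^0(s)=s+\tfrac p2+5f^-(s),\qquad X^1(s)=s+\tfrac p2-5p+5f^+(s)$$
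are realizable. So are the components of $\tilde v=(y,\ \frac p2-y,\ -y,\ y-\frac p2)$.

*Construction.* We build a $k$-module whose $k$ arguments are $(p_0,\dots,p_i,y,\tau)$. It starts by setting $x_{k+1}:=1-\tau$. We put $s=1-x_{k+1}$, so $s$ decreases from $\tau$ when time elapses at level $k+1$.

For $\pi\in\{0,1\}$ and $1\le r\le4$, there is a lazy state $q^\pi_r$ of level $k+1$, owned by Max. Let $\Omega$ be a sufficiently large offset. In $q^\pi_r$, Max has the following choices.

- If $\pi=0$, he may, under the guard $s=0$, end the play through a module of value $\Omega+\tilde v_r$.
- Under the guard $s\ge0$, he may move to an urgent state of Min. She either ends the play through a module of value $\Omega+s+X^\pi(s)$, or starts a *round*.

In a round, Min waits for a time $u\in[0,p/2]$ at level $k+2$. Max then chooses between two branches. The first has a pause of length $p/2+u$, and the second a pause of length $3p/2-3u$. The play returns to level $k+1$ with $s$ unchanged, in an urgent state that selects one of two states $q^{1-\pi}_{r'}$. This selection implements $\alpha_r$ in the first branch and $\beta_r$ in the second: Min chooses for a minimum and Max for a maximum.

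With $\rho=2u-p/2$, the two branches last $p+\rho$ and $p-\rho$ in total. A round therefore acts on values by the map
$$F_r(v)=p+\inf_{|\rho|\le p/2}\max\bigl(\alpha_r(v)+\rho,\ \beta_r(v)-\rho\bigr).$$
The map $F$ is monotone, commutes with the addition of constants, and is continuous in $(p,v)$. For $p=\delta$ it satisfies $F(v^j)=\delta+v^{j+1}$, because $|\alpha_r(v^j)-\beta_r(v^j)|\le\delta$.

Write the value of $q^\pi_r$ at $s=\tau$ as $\Omega+\tau+W^\pi_r(\tau)$. By Lemma 1,
$$W^\pi_r(\tau)=\sup_{0\le s\le\tau}\ \min\bigl(X^\pi(s),\ F_r(W^{1-\pi}(s))\bigr),\tag{6}$$
where, for $\pi=0$, the supremum includes the extra term $\tilde v_r$. In particular, $W^\pi$ is nondecreasing.

*Analysis.* Let $(p_0,\dots,p_i,y)$ follow a sequence, possibly constant, that converges to $(\bar\delta_i,y^*)$ with $y^*\in[0,\ell_{i+1}]$. Write $v^j=v^j(y^*)$. All equalities and inequalities in this part of the proof hold up to an error that tends to $0$ along the sequence, uniformly in $s$ and $\tau$.

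By the hypothesis on $f^\pm$ and compactness,
$$X^\pi(s)=s+\tfrac\delta2-5\operatorname{dist}\bigl(s,(\pi+2\mathbb Z)\delta\bigr)\qquad(0\le s\le N\delta).$$
Hence, for $0\le j\le N-2$ and $\pi=j\bmod 2$,
$$X^\pi(j\delta)=j\delta+\tfrac\delta2,\qquad X^\pi(s)\le j\delta-\tfrac\delta2\quad\text{for }s\in[(j+\tfrac12)\delta,(j+\tfrac32)\delta].\tag{7}$$
For the same $j$ and $\pi$, we prove by induction on $j$ that
$$W^\pi(\tau)=j\delta+v^j\qquad\text{for }\tau\in[j\delta,(j+\tfrac32)\delta].\tag{8}$$
By (7), the terms of (6) with $s\ge(j+\frac12)\delta$ are at most $j\delta+v^j_r$. So it is enough to consider $s\le(j+\frac12)\delta$.

Let $j=0$. On $[0,\delta/2]$ we have $X^1\le-3\delta/2$. Hence $W^1\le-3\delta/2$ and $F(W^1)\le-\delta/2\le v^0$ there. The extra term $\tilde v=v^0$ gives (8).

Let $j\ge1$. For $s\le(j+\frac12)\delta$, monotonicity and the induction hypothesis give
$$W^{1-\pi}(s)\le(j-1)\delta+v^{j-1},$$
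with equality at $s=j\delta$. So $F(W^{1-\pi}(s))\le j\delta+v^j$, again with equality at $s=j\delta$. At that point $X^\pi\ge j\delta+v^j_r$, by (7). The extra term, if present, is at most $\delta/2\le j\delta+v^j_r$. This proves (8).

*Conclusion.* For even $j$, the point $(j+1)\delta$ is interior to the interval in (8). The function $W^0_r(\tau)-\tau+p$ is realizable, by starting the module in $q^0_r$ and adding an affine function. It represents the function in point 2.

Now substitute $p_{i-1}/2-p_i$ for $\tau$ (or $1-p_0$ if $i=0$). At $\bar\delta_i$ this expression equals $(N-1)\delta$, which lies in $(0,1)$ and corresponds to $j=N-2$. The components $r=1$ and $r=3$ give point 1 for $i+1$.

Each stage uses a bounded number of copies of the modules of the previous stage. This gives the time bound. ∎

**Lemma 9.** *The singleton $\{\bar\delta_i\}$ is testable.*

*Proof.* By induction, $\{\bar\delta_{i-1}\}\times[0,\ell_i]$ is testable, since $\ell_i$ is $1$ or $p_{i-1}/2$. By Proposition 1 and Lemma 8, we can use $\sigma_i$ in inequalities on this set. The equality $p_i=\delta_i$ is then expressed by
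$$\exists t\,\bigl(t\le\ell_i\wedge\sigma_i(t)\ge p_i\bigr)\ \wedge\ \forall t\,\bigl(t\ge\ell_i\vee(t\le\ell_i\wedge\sigma_i(t)\le p_i)\bigr).\qquad∎$$

### 5.3 Proof of hardness

We reduce from satisfiability of first-order sentences over finite words, with the order relation and unary predicates. This problem is TOWER-hard, since non-equivalence of star-free expressions reduces to it [28; 25, Section 3.1].

By the usual translation into finite automata, a satisfiable sentence $\varphi$ has a model of length at most $\mathrm{tower}(h)$, for a computable $h=O(|\varphi|)$. Relativize all quantifiers to a fresh unary predicate. The resulting sentence $\varphi'$ has a model with domain $T_h$ if and only if $\varphi$ is satisfiable. Put $\varphi'$ in negation normal form.

We translate $\varphi'$ into a condition built with the operations of Lemma 8. It begins by quantifying $p_0,\dots,p_{h+1}$ existentially and testing that they equal $\bar\delta_{h+1}$. The numbers $\delta_h$, $\delta_{h+1}$, $\ell_h$ and $\ell_{h+1}$ are then available in affine constraints.

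*Positions.* The condition $\tau\in T_h$ is $\tau\le\ell_h\wedge\sigma_h(\tau)\ge\delta_h$. On $T_h$, the relation $\tau<\tau'$ is $\tau+\delta_h\le\tau'$. So all literals involving order or equality are testable.

*Quantifiers.* Existential quantification over $T_h$ is immediate. Universal quantification of $\psi$ over $T_h$ is expressed by
$$\forall t\,\Bigl(t\ge\ell_h\ \vee\ \exists\tau\,\bigl(\tau\in T_h\wedge|t-\tau|\le\delta_h\wedge\psi(\tau)\bigr)\Bigr).$$
Indeed, every $t\in[0,\ell_h]$ is within $\delta_h$ of a point of $T_h$. When $t\in T_h$, the only such point is $t$ itself.

*Predicates.* Each unary predicate is coded by a variable $y\in[0,\ell_{h+1}]$, quantified existentially at the beginning. At position $(j+1)\delta_h$, the positive and negative literals are translated respectively by
$$a_j-b_j\ge\delta_{h+1}/2\qquad\text{and}\qquad b_j-a_j\ge\delta_{h+1}/2 .$$
They are testable by Proposition 1, since $a_j-b_j=v^j_1+v^j_4$ and $b_j-a_j=v^j_2+v^j_3$.

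*Soundness.* These two conditions exclude each other. Suppose that the translation holds. Declare a predicate true exactly where its first condition holds. Since $\varphi'$ is in negation normal form, this gives a model of $\varphi'$.

*Completeness.* Given a model of $\varphi'$, we build each $y$ by running (5) backwards from
$$a_{N_h-1}=b_{N_h-1}=\delta_{h+1}/4 .$$
The predecessors of $(a_{j+1},b_{j+1})$ are the pair $(a_{j+1},\,a_{j+1}+2b_{j+1})$ and its reverse. So the sign of each $a_j-b_j$ can be chosen freely. All entries remain at least $\delta_{h+1}/4$, hence $|a_j-b_j|=2b_{j+1}\ge\delta_{h+1}/2$. At the end $a_0+b_0=\ell_{h+1}$, and we take $y=a_0$.

We obtain, in exponential time, a module with one dummy argument and an offset $\Omega$. Its value is at most $\Omega$ if and only if $\varphi$ is satisfiable. This completes the proof of Theorem 2. ∎

**Remark.** Proposition 1 also shows that the number of affine pieces of a value function has no elementary bound in the size of the game.

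## 6 Extensions

### 6.1 A decidable extension: random transitions

A *stochastic polynomial game* is a polynomial game in which each transition has finitely many outcomes $(u_j,q_j)$. Outcome $j$ is drawn with probability $\pi_j(x)$, where $x$ is the valuation when the transition is taken. The $\pi_j$ are rational polynomials that form a distribution on the guard.

We assume that all moves have non-negative weight. Strategies are deterministic. The payoff is now the expected total weight, whether or not a final state is reached. For instance, take $R_q=0$ and let $w_e$ be the total probability of the final outcomes of $e$. From a non-final state, the payoff is then the probability of reaching $Q_F$.

**Theorem 5.** *Stochastic polynomial games are determined. Their value function is semialgebraic and computable.*

*Proof.* Let $\mathcal B(V)$ be $0$ at final configurations and deadlocks. Elsewhere, let it be the optimum over all moves of
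$$\omega+\sum_j\pi_j\max(0,V(s_j)),$$
where $s_j$ is the target of outcome $j$ and $0\cdot\infty=0$. Let $V$ be the least fixed point of $\mathcal B$. Let $V^-$ and $V^+$ be the lower and upper values, so that $V^-\le V^+$.

Suppose that a move satisfies $\omega+\sum_j\pi_jV^-(s_j)>c$, with $c$ real. Choose reals $c_j<V^-(s_j)$ with $\omega+\sum_j\pi_jc_j>c$. Max can guarantee $c_j$ from $s_j$, so he guarantees $c$ if this move is played. It follows that $\mathcal B(V^-)\le V^-$, and hence $V\le V^-$.

Now let $V(s)<\infty$ and $\varepsilon>0$. At step $i\ge1$, let Min play within $\varepsilon2^{-i}$ of the infimum defining $\mathcal B(V)$. After any number of steps, the expectation of the accumulated weight plus $V$ at the current configuration is at most $V(s)+\varepsilon$. Since $V\ge0$, monotone convergence gives $V^+(s)\le V(s)+\varepsilon$. So $V^-=V=V^+$.

Lemma 6 applies to each outcome separately, and $y\mapsto\sum_j\pi_j\max(0,y_j)$ is subtopical. The encoding of Section 4.2, with $0$ at deadlocks, therefore presents $V$ as part of the least solution of an interrupt system. Theorem 4 concludes. ∎

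Clock-dependent probabilities were introduced by Sproston, who proved that quantitative reachability is undecidable with three ordinary clocks [26]. For one clock, he gave a polynomial-time algorithm for affine probabilities under an initialisation condition [27]. Theorem 5 computes optimal reachability probabilities without that condition, at a higher cost.

### 6.2 An undecidable extension: several clocks per level

In ITA with auxiliary clocks [6], a level may have several clocks. Each state runs one of them, and a clock may be copied into another. Reachability is still decidable in this model. Theorem 1 does not extend to it, as shown by a guess-and-check argument in the style of [14].

**Proposition 2.** *The value problem is undecidable for games on ITA with auxiliary clocks, already with one level, four clocks, zero rates and affine transition weights.*

*Proof.* We simulate a deterministic two-counter machine. Two clocks hold the counters, and guards perform the zero tests. A third clock $z$ is used for guesses. The fourth clock runs in all states where no guess is made, and is never read.

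To change a counter $x$ by $\eta\in\{-1,1\}$, we reset $z$ and let Max run it for a time of his choice. Min may accept, which performs $x:=z$. She may instead move to a state of her own that has two loops, of weights $\pm(z-x-\eta)$, and an exit to a final state. The halting instruction leads to a final state with weight $-1$. All other weights are $0$.

If the machine halts, Min challenges the first wrong guess, if there is one, and repeats the negative loop often enough. The value is then at most $-1$. If the machine does not halt, correct guesses give Max a payoff of $0$ or $+\infty$. ∎

## 7 Conclusion

We have shown that the level structure of ITA makes optimal control decidable, with no restriction on the number of clocks or on the weights. The value function is definable in the same structure as the data of the game. This gives exact algorithms for linear, polynomial and stochastic games. The value problem is TOWER-complete, already for optimal response time.

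Our results concern values. We have not decided whether Min has an optimal strategy, nor given a finite representation of her almost optimal strategies. The exact complexity for a fixed number of levels also remains open. Finally, Theorem 4 treats least and greatest solutions separately. Extending it to alternating fixed points would give a model checking procedure for a quantitative $\mu$-calculus on ITA.
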